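\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OOO}{{\mathscr{O}}}
\newcommand{\EEE}{{\mathscr{E}}}
\newcommand{\KKK}{{\mathscr{K}}}
\newcommand{\LLL}{{\mathscr{L}}}
\newcommand{\Bs}{\operatorname{Bs}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Eu}{\mathrm{Eu}}

\numberwithin{equation}{subsection}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
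\newtheorem{stheorem}[equation]{Theorem}
\newtheorem{slemma}[equation]{Lemma}
\newtheorem{scorollary}[equation]{Corollary}
\newtheorem{sclaim}[equation]{Claim}
\theoremstyle{definition}
\newtheorem{assumptions}[subsection]{Assumptions}
\newtheorem{sdefinition}[equation]{Definition}
\newtheorem{sremark}[equation]{Remark}

\title{Varieties with rational threefold sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

A \textit{threefold section} of an $n$-dimensional variety $X\subset\PP^N$ is the intersection of $X$ with a linear subspace of codimension $n-3$. A property is said to \textit{ascend} if it passes from linear sections to the variety itself.

Uniruledness and rational connectedness ascend. The ascent of rationality is a classical and more delicate problem; see the survey \cite{BI}. The basic result goes back to Fano and Morin.

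\begin{theorem}[see \cite{CF}, \cite{BI}]
\label{thm:FM}
A smooth complex threefold $X\subset\PP^N$ whose general hyperplane section is rational is either rational or a cubic in $\PP^4$.
\end{theorem}

Campana and Flenner \cite{CF} treated threefolds containing a rational surface with ample normal bundle. Ciliberto and Fontanari \cite{CiF} treated varieties of any dimension whose surface sections have negative Kodaira dimension. In these results the section is a surface, so its rationality is a numerical condition by Castelnuovo's criterion. There is no such criterion for threefolds. As far as we know, it was open whether rationality ascends from threefold sections, already for smooth fourfolds. We show that it does, and that no exception like the cubic occurs.

\begin{theorem}
\label{thm:main}
Let $X\subset\PP^N$ be a smooth complex projective variety of dimension $n\ge4$. If a very general threefold section of $X$ is rational, then $X$ is rational.

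In particular, a smooth fourfold whose general hyperplane section is rational is itself rational.
\end{theorem}

We run the Minimal Model Program directed by the linear system of hyperplane sections, in the spirit of \cite{Ale94} and \cite{Mel02}. Its first steps are the two reductions of adjunction theory. We prove that after them there are no flips and only two kinds of divisorial contractions. For each of the resulting fibre spaces we then show that either the total space is rational or the threefold section is not. Along with classical non-rationality theorems, this uses three recent ones obtained from quantum cohomology in the preprints \cite{CKPZ}, \cite{CCKKM} and \cite{Cai}. They are stated in \ref{ss:irr}.

The proof uses both the smoothness of $X$ and the generality of the section. We make no assertion about singular varieties, or about varieties having only a special rational section.

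\section{Preliminaries}

\subsection{Notation and terminology}
The ground field is $\CC$ unless stated otherwise. We use the standard language of the Minimal Model Program. Projective bundles parametrize one-dimensional quotients. A \textit{line} on a polarized variety $(V,H)$ is a curve of $H$-degree $1$. A \textit{half-point} is a singularity analytically isomorphic to $\CC^n/\{\pm1\}$.

By the Tsen--Lang theorem, a quadratic form in more than $2^m$ variables over the function field of an $m$-dimensional variety is isotropic. By Grothendieck's theorem, an isolated hypersurface singularity of dimension $\ge4$ is factorial.

\subsection{Adjunction theory}

\begin{stheorem}[{\cite[Ch.~7]{BS95}, \cite{Fuj92}}]
\label{thm:adj}
Let $L$ be an ample divisor on a smooth projective variety $X$ of dimension $n\ge4$. Then there is a blowup $r:X\to M$ of finitely many (possibly zero) points of a smooth variety $M$, with exceptional divisors $E_i$, such that $L=r^*A-\sum E_i$ with $A$ ample, and one of the following holds.
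\begin{enumerate}
\item\label{adj:fib}
There is a morphism of $M$ onto a normal variety $B$ whose general fibre, polarized by $A$, is
\begin{enumerate}
\item a projective space with $\OOO(1)$, and $\dim B\le3$, or
\item a quadric with $\OOO(1)$, and $\dim B\le2$, or
\item a del Pezzo variety \textup(see \textup{\ref{ss:dP})}, and $\dim B\le1$.
\end{enumerate}
\item\label{adj:Mukai}
$M\simeq\PP^4$, or $-K_M\sim(n-2)A$.
\item\label{adj:big}
There are a birational morphism $\psi:M\to W$ onto a normal variety and an ample Cartier divisor $\KKK$ on $W$ with $K_M+(n-2)A=\psi^*\KKK$. The morphism $\psi$ is the blowup of a disjoint union of half-points, isolated hypersurface double points, and smooth curves lying in the smooth locus of $W$. Its non-trivial fibres are, respectively, $\PP^{n-1}$, irreducible quadrics in $\PP^n$, and $\PP^{n-2}$. On each of them $A$ restricts to $\OOO(1)$.
\end{enumerate}
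\end{stheorem}

The variety $W$ is called the \textit{second reduction} of $(X,L)$.

\begin{stheorem}[\cite{AW}]
\label{thm:AW}
Let $\varphi:W\to W'$ be a Mori contraction of a log terminal variety, and let $H$ be a $\varphi$-ample Cartier divisor such that $K_W+sH$ is numerically $\varphi$-trivial. Then $H$ is $\varphi$-free near every fibre of dimension $<s+1$.
\end{stheorem}

\begin{stheorem}[\cite{Amb}]
\label{thm:Ambro}
Let $W$ be a log terminal projective variety of dimension $n\ge3$, and let $H$ be an ample Cartier divisor with $-K_W\equiv\iota H$, $\iota>n-3$. Then $|H|\neq\varnothing$, and its general member is normal and log terminal.
\end{stheorem}

\subsection{Varieties of minimal degree and del Pezzo varieties}
\label{ss:dP}

\begin{slemma}
\label{lem:min}
Let $H$ be an ample Cartier divisor on an integral projective variety $E$ of dimension $m$. Assume that $H^i(E,tH)=0$ for all $i>0$ and $t\ge-k$, where $k\ge m-1$ is an integer. Then $H$ embeds $E$ as a variety of minimal degree. Moreover, $k\le m$, and if $k=m$, then $(E,H)\simeq(\PP^m,\OOO(1))$.
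\end{slemma}

\begin{proof}
The Hilbert polynomial equals $1$ at $0$ and vanishes at $-1,\dots,-k$. So $k\le m$, and with $\delta=H^m$ we have
\[
\chi(E,tH)=\tfrac1{m!}\,(t+1)\cdots(t+m-1)(\delta t+m).
\]
If $k=m$, then $\delta=1$. In any case $h^0(H)=\delta+m$, so the $\Delta$-genus is zero and \cite[\S5]{Fuj90} applies.
\end{proof}

A \textit{del Pezzo variety} is a pair $(V,H)$, where $V$ has canonical Gorenstein singularities and dimension $m\ge3$, and $H$ is an ample Cartier divisor with $-K_V\sim(m-1)H$. Its \textit{degree} is $\delta=H^m$.

\begin{stheorem}[{\cite[\S6]{Fuj90}, \cite{Shin}}]
\label{thm:dP}
For $\delta=1,2,3$ the ring $\bigoplus_tH^0(V,tH)$ is that of a hypersurface
\[
\{z^2=y^3+\cdots\}\subset\PP(1^m,2,3),\quad
\{y^2=f_4(x)\}\subset\PP(1^{m+1},2),\quad
\{f_3(x)=0\}\subset\PP^{m+1},
\]
respectively. For $\delta\ge4$ it is generated in degree $1$, with relations in degree $2$.
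\end{stheorem}

\begin{slemma}
\label{lem:dP}
A del Pezzo variety $V$ over a field $\Bbbk$ is $\Bbbk$-rational in the following cases:
\begin{enumerate}
\item $\Bbbk=\CC$, the singularities of $V$ are isolated, and $\delta\ge4$;
\item $\Bbbk=\CC(t)$, $V$ is smooth, and either $\delta\ge5$, or $\delta=4$ and $m\ge4$.
\end{enumerate}
\end{slemma}

\begin{proof}
There is a smooth $\Bbbk$-point $P\in V$; for $\Bbbk=\CC(t)$ this is \cite{GHS}. Let $\delta\ge5$, and let $C$ be a general curve section through $P$. The surface sections containing $C$ define a rational map $V\dashrightarrow\PP^{m-2}$. Its generic fibre is birational to a smooth del Pezzo surface of degree $\delta$ with a rational point. Such a surface is rational \cite{Man}.

Let $\delta=4$. Over $\CC$ the projection from a line on a smooth surface section is birational onto $\PP^m$. Over $\CC(t)$, choose coordinates such that $P=(1:0:\dots:0)$ and $V$ is given by the forms $q_i=x_0x_i+g_i(x_1,\dots,x_{m+2})$, $i=1,2$. Eliminate $x_0$ and put $x_2=\lambda x_1$. Then $V$ becomes birational to the quadric $g_2-\lambda g_1=0$ in $m+1\ge5$ variables over $\CC(t,\lambda)$. This quadric is smooth, being the hyperbolic reduction of the non-degenerate form $q_2-\lambda q_1$. It has a point by the Tsen--Lang theorem, so it is rational.
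\end{proof}

\subsection{Non-rational threefolds}
\label{ss:irr}
A conic bundle $Y\to S$ is \textit{standard} if it is flat, $Y$ and $S$ are smooth and projective, and $\rho(Y)=\rho(S)+1$.

\begin{stheorem}
\label{thm:irr}
The following threefolds $Y$ are not rational:
\begin{enumerate}
\item\label{irr:ci}
smooth cubics \cite{CG} and smooth intersections of three quadrics \cite{Bea};
\item\label{irr:4}
factorial quartics with at worst ordinary double points \cite{IM}, \cite{Mel04};
\item\label{irr:GM}
smooth ordinary Gushel--Mukai threefolds \cite{CCKKM};
\item\label{irr:cb}
standard conic bundles over a rational surface $S$ whose discriminant curve $\Delta$ satisfies $|2K_S+\Delta|\neq\varnothing$ \cite[Theorem~A]{CKPZ};
\item\label{irr:dP4}
smooth threefolds with $\rho(Y)=2$ and $\chi_{\mathrm{top}}(Y)\notin\{0,-4,-8\}$ that have a morphism to $\PP^1$ all of whose fibres are normal del Pezzo surfaces of degree~$4$ \cite{Ale87}.
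\end{enumerate}
\end{stheorem}

We also need the non-rationality of \emph{every} smooth intersection of a quadric and a cubic. We deduce it from the following criterion, which Cai applied to quartics.

\begin{stheorem}[{\cite[Theorem~5.6]{Cai}, after \cite{KKPY}; see \cite[\S2]{CKPZ}}]
\label{thm:Cai}
Let $Y$ be a smooth projective rational threefold. Then every eigenvalue of the multiplication by the Euler field on the even big quantum cohomology of $Y$ has algebraic multiplicity at most $2$. Here eigenvalues are taken in an algebraic closure of the fraction field of the coefficient ring.
\end{stheorem}

The next proof verifies, in our case, the known principle that a cyclic Euler operator keeps its Jordan type under deformation \cite{DH}.

\begin{slemma}
\label{lem:23}
A smooth complete intersection $Y\subset\PP^5$ of type $(2,3)$ is not rational.
\end{slemma}

\begin{proof}
Let $h$ be the hyperplane class. The coefficient ring is $\Lambda=\QQ[[q,t_0,t_2,t_3]]$. The basis $1,h,h^2,h^3$ corresponds to the derivations $\partial_{t_0},q\partial_q,\partial_{t_2},\partial_{t_3}$. So each class $\xi$ with coefficients in $\Lambda$ defines a derivation $\partial_\xi$. Put $C_\xi=\xi\star(-)$ and $U=C_{\Eu}$, and let $\mu$ be the grading operator, $\mu(h^i)=ih^i$. Potentiality and homogeneity of the quantum product give $\partial_\xi U=C_\xi+[C_\xi,\mu]$. Put $p_m=\Tr U^m$. Since $C_\xi$ commutes with $U$, we get $\partial_\xi p_m=m\Tr(U^{m-1}C_\xi)$. For $\xi_k=\Eu^{\star k}$ this reads
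\begin{equation}
\label{eq:Hankel}
\partial_{\xi_k}p_{i+j}=i\,p_{(i+k-1)+j}+j\,p_{i+(j+k-1)}.
\end{equation}

The rank of the matrix $(p_{i+j})_{i,j\ge0}$ is the number of distinct eigenvalues of $U$. Let $J\subset\Lambda$ be the ideal of its $3\times3$ minors. By \eqref{eq:Hankel}, $J$ is stable under all $\partial_{\xi_k}$. Modulo the maximal ideal of $\Lambda$ we have $\xi_k=h^k$, so $\xi_0,\dots,\xi_3$ form a basis. Hence $J$ is stable under $\partial_{t_0},\partial_{t_2},\partial_{t_3}$.

At $t=0$ the operator $U$ is the small quantum multiplication by $h$. By Givental's relation for complete intersections of index one \cite{Giv}, its characteristic polynomial is $(x+12q)^3(x-96q)$. Thus $J\subset(t_0,t_2,t_3)$, and stability under the $\partial_{t_i}$ forces $J=0$. So $U$ has at most two distinct eigenvalues. Its characteristic polynomial is not a square, because it is not a square at $t=0$. Hence some eigenvalue has multiplicity $\ge3$, and Theorem~\ref{thm:Cai} applies.
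\end{proof}

\section{Fibrations on fourfolds}

\begin{assumptions}
\label{ass:4}
In this section $X\subset\PP^N$ is a smooth non-degenerate fourfold with hyperplane class $L$. A very general hyperplane section $Y$ of $X$ is assumed to be rational.
\end{assumptions}

\begin{proposition}
\label{prop:quadric}
If $X$ has a morphism $p_0$ onto a surface whose general fibre is a quadric surface in $\PP^N$, then $X$ is rational.
\end{proposition}

The first claim is close to results of \cite{BS91} and \cite{Bes}. We include a proof.

\begin{sclaim}
There are a smooth rational surface $S$, a globally generated vector bundle $\EEE$ of rank $4$ and a divisor $B$ on $S$ such that $X\subset\PP(\EEE)$ is a flat quadric bundle $p:X\to S$. It is given by a form $q\in H^0(\Sym^2\EEE\otimes\OOO_S(B))$, and $L$ is the tautological class.
\end{sclaim}

\begin{proof}
Let $S$ be the normalization of the closure of the family of general fibres in the Chow variety. Let $\mathscr U\subset S\times X$ be the support of the universal cycle. Each cycle is that of a quadric in some $\PP^3$, and it is contracted by $p_0$. Any two of its points are joined by a chain of \textit{limit lines}, that is, limits of lines lying in general fibres.

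Suppose that the birational morphism $\mathscr U\to X$ is not finite. Then a one-parameter family of cycles passes through one point. Their union contains a prime divisor $G$ contracted by $p_0$ to a point. By \cite[IV.3.13.3]{Kol}, every curve in $G$ is numerically a rational combination of limit lines. These have degree $0$ on $G$, since $G$ misses a general fibre. So $G^2\cdot L^2=0$. But on a general surface section of $X$ the morphism $p_0$ is generically finite and contracts the curve cut out by $G$. Hence $G^2\cdot L^2<0$, a contradiction. Thus $\mathscr U\simeq X$, and we get an equidimensional morphism $p:X\to S$.

Let $s\in S$. Near $s$, a general surface section of $X$ is a smooth double cover of $S$. If the cycle over $s$ is reduced, then $s$ has two preimages, so $S$ is smooth at $s$. Otherwise the cycle is a double plane $2\Pi$, and $s$ is either smooth or of type $A_1$. In the latter case a punctured neighbourhood of $s$ has a connected \'etale double cover. By purity, its pull-back extends to a connected \'etale double cover of a neighbourhood of $\Pi$ that retracts to $\Pi\simeq\PP^2$. This is impossible.

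So $S$ is smooth and $p$ is flat. All fibres are quadrics, because quadric surfaces form a closed subset of the Hilbert scheme. Their linear spans define $\EEE$. Finally, $S$ is rational since it is dominated by $Y$.
\end{proof}

Put $c=c_1(\EEE)$, and let $D\sim2c+4B$ be the discriminant of $q$. Let $s_1,s_2$ be local coordinates at $s\in S$. Smoothness of $X$ means that the forms $\partial q/\partial s_1$ and $\partial q/\partial s_2$ have no common non-trivial zero on the kernel of $q(s)$. Hence the corank of $q(s)$ is at most $2$. If it is $1$, then $D$ is smooth at $s$. If it is $2$, then $D$ has a node at $s$, since a base point free pencil of binary quadratic forms has two distinct singular members. In particular, $D$ is reduced. Let $\hat S\to S$ be the discriminant double cover, branched along $D$.

The next claim is a standard use of the Clifford invariant (cf.\ \cite{ABB}).

\begin{sclaim}
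\label{cl:Br}
If the components of $\hat S$ are birationally ruled, then $X$ is rational.
\end{sclaim}

\begin{proof}
Over the smooth locus $\hat S^\circ$ of $\hat S$, the lines in the fibres of $p$ form a smooth $\PP^1$-fibration. Let $\alpha\in\Br(\hat S^\circ)$ be its class. The surface $\hat S^\circ$ is the complement of disjoint $(-2)$-curves in the minimal resolution of $\hat S$. The residues of $\alpha$ along them lie in $H^1(\PP^1,\QQ/\ZZ)=0$. So $\alpha$ extends to the resolution, whose Brauer group is zero.

Hence the generic fibre of $p$ contains a line defined over the function field of a component of $\hat S$. Either this line is defined over $\CC(S)$, or it meets its conjugate, which belongs to the other ruling, in a $\CC(S)$-point. So the generic fibre is a rational quadric.
\end{proof}

\begin{proof}[Proof of Proposition~\textup{\ref{prop:quadric}}]
If $D=0$, then $\hat S$ consists of two copies of $S$, and Claim~\ref{cl:Br} applies. Let $D\ne0$. Then the Picard group of the generic fibre is generated by $L$. The preimage of every irreducible curve in $S$ is irreducible. By the Lefschetz theorem, $\rho(Y)=\rho(X)=\rho(S)+1$.

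The threefold $Y$ corresponds to a nowhere vanishing section of $\EEE$, so $Y\subset\PP(\EEE/\OOO_S)$. No fibre of $Y\to S$ is a plane: otherwise $Y$ would be singular at a common zero of two conics in that plane. Thus $Y\to S$ is a standard conic bundle, with discriminant
\[
\Delta\sim2c+3B.
\]
At a general point of any given curve in $S$ the rank of $q$ is at least $3$, so this curve does not lie in the discriminant of a general hyperplane section. Hence $\Delta$ is nef. By Theorem~\ref{thm:irr}\eqref{irr:cb} we have $|2K_S+\Delta|=\varnothing$.

The divisor $\Gamma=2K_S+\Delta$ is not nef. Indeed, otherwise $\Gamma-K_S=\frac12(\Gamma+\Delta)$ is nef, and it is not numerically trivial because $K_S\not\equiv0$. Then $h^2(\Gamma)=0$, and Riemann--Roch gives $h^0(\Gamma)\ge1$. Every $\Gamma$-negative extremal ray is $K_S$-negative. The contraction of a $\Gamma$-negative $(-1)$-curve preserves both the nefness of $\Delta$ and the emptiness of $|\Gamma|$. So after several such contractions we reach a $\Gamma$-negative Mori fibre space. This gives a smooth rational curve $f\subset S$ such that either
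\begin{enumerate}
\item[(a)] $f$ is a general fibre of a morphism $S\to\PP^1$ and $\Delta\cdot f\le3$, or
\item[(b)] $f$ is the preimage of a general line under a birational morphism $S\to\PP^2$ and $\Delta\cdot f\le5$.
\end{enumerate}

The threefold $p^{-1}(f)$ contains two disjoint surfaces, so it spans at least a $\PP^5$. Thus $c\cdot f+4=h^0(\EEE|_f)\ge6$, and
\[
3B\cdot f\le\Delta\cdot f-4,\qquad D\cdot f=\Delta\cdot f+B\cdot f.
\]
In case (a) we get $B\cdot f\le-1$ and $D\cdot f\le2$. So $\hat S$ is covered by rational curves. In case (b) we get $B\cdot f\le0$, and $D\cdot f\le4$ because $D\cdot f$ is even. So $\hat S$ is birational to a double plane branched in degree $\le4$. In both cases Claim~\ref{cl:Br} applies.
\end{proof}

The next proof uses the specialization of ruledness, as in \cite{Kol} and \cite{Che}.

\begin{proposition}
\label{prop:cubic}
There is no morphism $X\to\PP^1$ whose general fibre is a cubic threefold in $\PP^N$.
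\end{proposition}

\begin{proof}
Let $F$ be a general fibre and $\Pi\simeq\PP^4$ its span. The normal bundle of $F$ is trivial in $X$ and equals $\OOO_F(3)$ in $\Pi$. So $\Pi$ is not tangent to $X$ along $F$. Hence some hyperplane section $Y_0$ contains $F$ with multiplicity $1$.

Consider the normalized total space of the pencil spanned by $Y_0$ and $Y$. Its very general fibre is rational, hence so is its geometric generic fibre. By Matsusaka's theorem \cite[IV.1.6]{Kol}, every component of multiplicity $1$ of a special fibre is then ruled. So $F$ is birational to $Z\times\PP^1$ for a surface $Z$. Since $F$ is rationally connected, $Z$ is rational. This contradicts Theorem~\ref{thm:irr}\eqref{irr:ci}.
\end{proof}

\begin{proposition}
\label{prop:22}
If $X$ has a morphism $p:X\to\PP^1$ whose general fibre is a del Pezzo threefold of degree $4$ with respect to $L$, then $X$ is rational.
\end{proposition}

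\begin{proof}
A general fibre is connected by chains of lines of bounded length. So every fibre is connected by chains of limits of such lines. A component of a fibre has degree $0$ on these limit lines, so it contains each one that it meets. Thus all fibres are irreducible. They are reduced, because $p$ has a section.

Each fibre $F$ lies in a $\PP^5$, the limit of the spans of general fibres. It spans this $\PP^5$, since $K_F=-2L|_F$ shows that it is not a quartic hypersurface. By semicontinuity $F$ lies on two independent quadrics, so it is their complete intersection. Therefore
\[
X=\{q_1=q_2=0\}\subset\PP(\EEE),\qquad \EEE=\bigoplus_{j=1}^6\OOO(e_j),\qquad q_i\in H^0\big((\Sym^2\EEE)(b_i)\big),
\]
where $e_j\ge0$ and $L$ is the tautological class. Put $d=\sum e_j$ and $b=b_1+b_2$. Since $X$ contains disjoint threefolds, $7\le N\le d+5$. So $d\ge2$.

The fibres of $Y\subset\PP(\EEE/\OOO)$ are normal. Indeed, in a given fibre consider the pairs $(x,\lambda)\in\PP^4\times\PP^1$ such that $x\in Y$ and the quadric $\lambda_1q_1+\lambda_2q_2=0$ is singular at $x$. Since $Y$ is smooth, the derivative of $\lambda_1q_1+\lambda_2q_2$ along the base vanishes at none of these pairs. So they form a closed set disjoint from an ample divisor, hence a finite set.

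Further, $\rho(Y)=\rho(X)=2$. On $Y$ we have $L^2\cdot F=4$ and $L^3=4d+2b$. The Euler and normal bundle sequences give
\[
\chi_{\mathrm{top}}(Y)=-2L^3+(4-2d-4b)\,L^2\cdot F=16-16d-20b.
\]
By Theorem~\ref{thm:irr}\eqref{irr:dP4} this is at least $-8$, that is,
\begin{equation}
\label{eq:22a}
4d+5b\le6.
\end{equation}
On a general fibre each $q_i$ has rank $\ge5$. So it has a non-zero $5\times5$ minor, of degree $2d-e_j-e_k+5b_i$ for some $j,k$. Hence
\begin{equation}
\label{eq:22b}
2d+5b_i\ge0,\qquad i=1,2.
\end{equation}

The singular fibres of $p$ are the zeros of the discriminant of the binary sextic $\det(\lambda_1q_1+\lambda_2q_2)$. This discriminant has degree $10(2d+3b)$ on $\PP^1$. Suppose that $2d+3b>0$. Together with $d\ge2$ and \eqref{eq:22a}, this leaves only
\[
(d,b)=(2,-1),\quad(4,-2),\quad(5,-3).
\]
The first pair contradicts \eqref{eq:22b}. For the other two, \eqref{eq:22b} forces $b_1<0$ and $b_2<0$. As $d<6$, some $e_j$ is zero. Both $q_i$ vanish on the corresponding section of $\PP(\EEE)$. So $X$ contains a curve of $L$-degree $0$, which is absurd.

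Thus all fibres are smooth. The roots of the sextic then form six disjoint sections of a $\PP^1$-bundle over $\PP^1$, so their cross-ratios are constant. Hence all fibres are isomorphic. They have finite automorphism groups, so $X\simeq F\times\PP^1$, which is rational.
\end{proof}

\section{Construction}

\begin{assumptions}
\label{ass:big}
Let $X\subset\PP^N$ be a smooth variety of dimension $n\ge4$, and let $\LLL\subset|L|$ be its system of hyperplane sections. We assume that $K_X+(n-3)L$ is not pseudo-effective and that case \ref{thm:adj}\eqref{adj:big} holds.
\end{assumptions}

For a birational morphism $\pi:X\to W$ onto a normal projective variety, put $L_W=\pi_*L$ and $\LLL_W=\pi_*\LLL$.

\begin{sdefinition}
The variety $W$ is an \textit{admissible model} of $X$ if
\begin{enumerate}
\item $W$ is terminal, and its singularities are half-points or isolated hypersurface double points;
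\item the divisor $\KKK_W:=K_W+(n-2)L_W$ is Cartier and ample;
\item $K_X+(n-3)L-\pi^*(K_W+(n-3)L_W)$ is effective.
\end{enumerate}
\end{sdefinition}

The second reduction is admissible. An admissible model is factorial outside its half-points, and twice any Weil divisor on it is Cartier.

\begin{sremark}
\label{rem:emb}
Every positive-dimensional fibre of $\pi$ meets all hyperplane sections. So $\pi$ is an isomorphism over $W\setminus\Bs\LLL_W$, and $\LLL_W$ embeds this open set.
\end{sremark}

\subsection{}
Let $W$ be admissible. The divisor
\[
K_W+(n-3)\KKK_W=(n-2)\big(K_W+(n-3)L_W\big)=(n-2)(\KKK_W-L_W)
\]
is not nef. So it is negative on a $K_W$-negative extremal ray. Let $\varphi:W\to W'$ be the contraction of this ray.

We shall several times choose a Cartier divisor $H$, on $W$, near a fibre, or on a fibre, such that on the contracted curves
\[
\KKK_W\equiv aH,\qquad 2L_W\equiv uH,\qquad -K_W\equiv\iota H,\qquad a,u\in\ZZ_{>0}.
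\]
Then $u>2a$, and therefore
\begin{align}
\label{eq:iota}
\iota&=\tfrac12(n-2)u-a\ \ge\ (n-3)a+\tfrac12(n-2)\ \ge\ n-2,\\
\label{eq:even}
\iota&\ge(n-3)a+n-2\ \ge\ 2n-5\qquad\text{if $u$ is even.}
\end{align}

For related descriptions of contractions with large nef value see \cite{Fuj92} and \cite{AT}.

\begin{proposition}
\label{prop:bir}
If $\varphi$ is birational, then $n=4$, the morphism $\varphi$ contracts a prime divisor $E\simeq\PP^3$ or $\PP(1,1,1,2)$ to a smooth point, and $W'$ is admissible. Moreover,
\begin{equation}
\label{eq:cE}
\varphi^*\KKK_{W'}=\KKK_W+cE,\qquad\text{where $c>0$ and $cE$ is Cartier.}
\end{equation}
\end{proposition}

Let $F$ be a fibre of maximal dimension $f$. Replace $W'$ with an affine neighbourhood of $\varphi(F)$ over which all singular points of $W$ lie on $F$. Over this neighbourhood, let $H$ be a Cartier divisor of minimal positive degree on the ray.

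\begin{sclaim}
$f=n-1$.
\end{sclaim}

\begin{proof}
Since $\iota\ge2$, Kawamata--Viehweg vanishing gives $R^1\varphi_*\OOO(-2H)=0$. If $f=1$, this implies $H^1(C,-2H)=0$ for a contracted curve $C$, contrary to Riemann--Roch.

Suppose that $2\le f\le n-2$. Since $\iota/a>n-3$, the divisor $\KKK_W$ is $\varphi$-free by Theorem~\ref{thm:AW}. Let $Z$ be the intersection of $f-1$ general members of $|\KKK_W|$. It is smooth and avoids $\Sing W$. Near $F$, the morphism $\varphi|_Z$ is birational onto its image and has fibres of dimension $\le1$. It contracts some irreducible curve $C$. Grauert--Riemenschneider vanishing gives $H^1(C,K_Z|_C)=0$, so $K_Z\cdot C\ge-1$. But $L_W$ is Cartier along $C$, and so
\[
K_Z\cdot C\le\big(K_W+(n-3)\KKK_W\big)\cdot C=(n-2)(\KKK_W-L_W)\cdot C\le-2,
\]
a contradiction.
\end{proof}

Thus $\varphi$ contracts a prime divisor $E$ to a point, and $-E$ is $\varphi$-ample.

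\begin{sclaim}
We have $n=4$. Either $E\simeq\PP^3$, or $E\simeq\PP(1,1,1,2)$ and its vertex is a half-point of $W$. Along the smooth locus of $E$, the variety $W$ is smooth and the normal bundle of $E$ is $\OOO(-1)$.
\end{sclaim}

\begin{proof}
For $t\ge-\iota$ the sheaves $\OOO(tH)$ and $\OOO(tH-E)$ have no higher direct images. So $H^i(E,tH)=0$ for $i>0$ and $t\ge-\iota$. By \eqref{eq:iota} and Lemma~\ref{lem:min}, $E$ is a variety of minimal degree and $\lfloor\iota\rfloor\le n-1$.

Suppose that $E$ contains no half-points. Then $L_W$ is Cartier and $u$ is even. By \eqref{eq:even} we get $n=4$ and $\iota=3$, so $E\simeq\PP^3$. As $E$ is a smooth Cartier divisor, $W$ is smooth along $E$. The normal bundle is $\OOO(-1)$ by adjunction.

Now let $P\in E$ be a half-point. The preimage of the germ $(E,P)$ in $\CC^n$ is a hypersurface, so it stays connected after removing the origin. Hence the link of $(E,P)$ is not simply connected. So $E$ is a cone over a smooth variety $Z$ of minimal degree, and $P$ lies on its vertex. If the vertex has positive dimension, the link is the join of a sphere and a connected space, which is simply connected. If the vertex is a point, the link is a circle bundle over $Z$, and it is simply connected whenever $Z$ contains a line. Since $\dim Z\ge2$ in this case, $Z$ must be the Veronese surface.

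Thus $n=4$, $E\simeq\PP(1,1,1,2)$ and $H|_E=\OOO(2)$. The integer $\iota=u-a$ equals $2$ by Lemma~\ref{lem:min}. The vertex is the only half-point on $E$, so $W$ is smooth along $E\setminus\{P\}$. Since $K_E=\OOO(-5)$ and $K_W|_E=\OOO(-4)$, the normal bundle is $\OOO(-1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\textup{\ref{prop:bir}}]
The sheaves $\OOO(-kE)$ are Cohen--Macaulay. So $\OOO(-kE)/\OOO(-(k+1)E)$ is a reflexive sheaf on $E$, and it equals $\OOO_E(k)$. Put $I_k=\varphi_*\OOO(-kE)$. As $R^1\varphi_*\OOO(-kE)=0$ for $k\ge0$, we obtain
\[
\bigoplus_{k\ge0}I_k/I_{k+1}\simeq\bigoplus_{k\ge0}H^0(E,\OOO_E(k)).
\]
This is a polynomial ring in four variables. Here $I_1$ is the maximal ideal $\mathfrak m$ of $\varphi(E)$. Also $I_k\subset\mathfrak m^2$ for $k\gg0$, since $\bigoplus I_k$ is finitely generated. So $\mathfrak m/\mathfrak m^2$ is spanned by four elements, and $\varphi(E)$ is a smooth point.

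Return to the projective situation. The divisor $\KKK_{W'}$ is Cartier, and \eqref{eq:cE} holds because $\KKK_W$ and $-E$ are $\varphi$-ample. The divisor $\KKK_W+cE$ is trivial on $E$ and positive on all other curves. It is nef and big on every subvariety not contained in $E$. Hence $\KKK_{W'}$ is ample by Nakai's criterion. The other conditions of admissibility hold because the ray is negative on $K_W$ and on $K_W+(n-3)L_W$.
\end{proof}

Each such step lowers the Picard number, so we obtain the following.

\begin{scorollary}
\label{cor:MFS}
After finitely many contractions as in Proposition~\textup{\ref{prop:bir}}, the second reduction becomes an admissible model $W$ for which $\varphi$ is of fibre type.
\end{scorollary}

\section{Proof of Theorem~\ref{thm:main}}

\begin{assumptions}
Let $X$ be as in Theorem~\ref{thm:main}, and let $Y$ be a very general threefold section. Since $(K_X+(n-3)L)|_Y=K_Y$, the divisor $K_X+(n-3)L$ is not pseudo-effective. If $X$ has a morphism onto a curve or a surface, then $Y$ dominates the target, so the target is rational. We go through the cases of Theorem~\ref{thm:adj}. The image $Y_M\subset M$ of $Y$ is a smooth complete intersection of members of $|A|$.
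\end{assumptions}

\subsection{Case \ref{thm:adj}(\ref{adj:fib})}

\subsubsection*{Subcase of projective spaces}
Here $X$ is birational to $B\times\PP^{n-\dim B}$. If $\dim B=3$, then $Y\to B$ is birational. So $B$ is always rational.

\subsubsection*{Subcase of quadrics}
If $n=4$ and $\dim B=2$, apply Proposition~\ref{prop:quadric}. Otherwise the generic fibre has a point by the Tsen--Lang theorem, so it is rational.

\subsubsection*{Subcase of del Pezzo varieties}
Let $\delta$ be the degree of the general fibre. Since $|A|$ is birational on it, $\delta\ge3$. If $B$ is a point, then $\delta\ne3$ because $Y_M$ is not a smooth cubic, and Lemma~\ref{lem:dP} applies. Let $B=\PP^1$. Proposition~\ref{prop:cubic}, applied to a very general four-dimensional section of $X$, excludes $\delta=3$. If $\delta=4$ and $n=4$, apply Proposition~\ref{prop:22}. In the remaining cases the generic fibre is rational by Lemma~\ref{lem:dP}.

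\subsection{Case \ref{thm:adj}(\ref{adj:Mukai})}
We may assume that $-K_M\sim(n-2)A$. We use the classification of such varieties \cite{Muk}, \cite{Wis}; see also \cite{IP}.

\subsubsection*{Subcase $\rho(M)\ge2$}
By the classification, $M$ is one of the following:
\begin{itemize}
\item a product of $\PP^1$ and a threefold;
\item a double cover of $\PP^2\times\PP^2$ branched in bidegree $(2,2)$;
\item a variety birational to a quadric or to a projective bundle over a rational base.
\end{itemize}
In the first case $A$ has degree $1$ on $\PP^1$, so $X$ is birational to $Y\times\PP^1$. In the second, Proposition~\ref{prop:quadric} applies to a projection to $\PP^2$. In the third, $M$ is rational.

\subsubsection*{Subcase $\rho(M)=1$}
If $A$ does not generate $\Pic M$, then the Fano index of $M$ is at least $2(n-2)\ge n$. So $M$ is a quadric or a projective space.

Otherwise $Y_M$ is a Fano threefold with $\Pic Y_M=\ZZ\cdot K_{Y_M}$ whose anticanonical map is birational. Let $g\ge3$ be its genus. If $g\le5$, then $Y_M$ is a complete intersection of type $(4)$, $(2,3)$ or $(2,2,2)$. This contradicts Theorem~\ref{thm:irr} or Lemma~\ref{lem:23}.

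If $g=6$, then $M$ is a quadric section of a linear section of the cone over $\operatorname{Gr}(2,5)$. By Theorem~\ref{thm:irr}\eqref{irr:GM} the threefold $Y_M$ is not ordinary, that is, its span contains the vertex of the cone. Then all members of $r_*\LLL$ are cut out by hyperplanes through the vertex. The projection of $M$ from the vertex has degree $2$, while $r_*\LLL$ is birational, a contradiction.

Hence $g\ge7$, and $M$ is a Mukai variety of genus $7$, $8$, $9$ or $10$ and of dimension $\ge4$. All these varieties are rational \cite{Pro}, \cite{KP}.

\subsection{Case \ref{thm:adj}(\ref{adj:big}), fibration}
Take $\varphi:W\to W'$ as in Corollary~\ref{cor:MFS}, and suppose that $\dim W'>0$. A general fibre $F$ is a Fano manifold lying in the smooth locus of $W$. Let $H$ be the primitive ample class on $F$ proportional to $\KKK_W|_F$. Then $u$ is even, and \eqref{eq:even} gives
\[
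2n-5\le\iota\le\dim F+1.
\]
In particular, $\dim F\ge n-2$. If $\dim F=n-1$, then $\iota\ge\dim F$, so $F$ is a quadric or a projective space. The generic fibre is then rational over $\CC(t)$ by Tsen's theorem. If $\dim F=n-2$, then $n=4$, $\iota=3$ and $a=1$. So $(F,\KKK_W|_F)\simeq(\PP^2,\OOO(1))$, and $W$ is birational to $W'\times\PP^2$. In both cases $X$ is rational.

\subsection{Case \ref{thm:adj}(\ref{adj:big}), Fano variety}
Now $W'$ is a point. The group $\Pic W$ is torsion free of rank $1$; let $H$ be its ample generator.

\subsubsection*{Subcase $\iota>n-1$}
By Lemma~\ref{lem:min}, $W$ is a variety of minimal degree, so it is rational.

\subsubsection*{Subcase $\iota=n-1$}
If $u$ is even, then $n=4$ by \eqref{eq:even}. If $u$ is odd, then $n$ is even by \eqref{eq:iota}. So $W$ is Gorenstein, and $(W,H)$ is a del Pezzo variety. By Lemma~\ref{lem:dP} we may assume that its degree $\delta$ is at most $3$. By Theorem~\ref{thm:dP}, $W$ then has only hypersurface singularities. So $L_W$ is Cartier and $u$ is even, whence
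\[
n=4,\qquad \KKK_W\sim H,\qquad L_W\sim2H.
\]
For $\delta=1$ the system $|2H|$ is not birational. Thus $\delta\in\{2,3\}$, and there is a line through every point of $W$.

\begin{sclaim}
The image $Y_W\subset W$ of $Y$ is factorial. It is smooth outside $\Sing W$ and has ordinary double points at $\Sing W$.
\end{sclaim}

\begin{proof}
Suppose that $W$ is obtained by a contraction $\tilde W\to W$ as in Proposition~\ref{prop:bir}. Let $\tilde C$ be the proper transform of a line through the image of $E$. By \eqref{eq:cE} we have $1=\KKK_{\tilde W}\cdot\tilde C+cE\cdot\tilde C\ge2$, which is absurd. So $W$ is the second reduction $\psi:M\to W$.

The group $\Pic M$ is generated by $\psi^*H$ and the exceptional divisors. By the Lefschetz theorem it surjects onto $\Cl(Y_W)$. So $\Cl(Y_W)$ is generated by $H$.

Over a curve blown up by $\psi$, the fibres form a one-parameter family of planes. A general hyperplane section of $X$ contains none of their proper transforms. So $Y_M$ meets each of these planes in a line, which means that $Y_W$ is smooth along the curve.

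Let $P\in\Sing W$, with local equation $f_2+f_3+\dots=0$, and let $Q=\{f_2=0\}$ be the exceptional quadric over it. Since $M$ is smooth, $f_3$ has no zeros on $\Sing Q$. So $\Sing Q$ is at most a point. The quadric $Q$ is covered by lines and $L$ is ample, so $r$ blows up no point of $Q$. Hence $Y_M\cap Q$ is a general hyperplane section of $Q$, that is, a smooth quadric surface. It is the projectivized tangent cone of $Y_W$ at $P$.
\end{proof}

Let $\delta=2$, so that $W=\{y^2=f_4(x)\}$. Since $\LLL_W$ is birational, the equation of $Y_W$ involves $y$. So $Y_W$ is isomorphic to a quartic in $\PP^4$, contrary to Theorem~\ref{thm:irr}\eqref{irr:4}. Let $\delta=3$. If the cubic $W$ is smooth, then $Y_W$ contradicts Lemma~\ref{lem:23}. So $W$ has a double point, and the projection from it shows that $W$ is rational.

\subsubsection*{Subcase $\iota<n-1$}
By \eqref{eq:iota} and \eqref{eq:even} we have $a=1$, $u=3$ and $n\in\{4,5\}$. For the Weil divisor $\Theta=L_W-H$ this gives
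\[
H\sim2\Theta,\qquad L_W\sim3\Theta,\qquad -K_W\sim(3n-8)\Theta.
\]
Since $H$ generates $\Pic W$, the divisor $\Theta$ is not Cartier.

\begin{sclaim}
A general member $V\in|H|$ is log terminal and contains no half-points.
\end{sclaim}

\begin{proof}
Apply Theorem~\ref{thm:Ambro} $n-2$ times. At each step the restriction of sections of $H$ is surjective, because $H^1(\OOO)=0$. So $V$ is log terminal, and $n-2$ general members of $|H|$ cut out a log terminal surface $S$.

Suppose that a half-point $P$ is a base point of $|H|$. The preimage of $(S,P)$ in $\CC^n$ is cut out by $n-2$ even functions vanishing at $0$. So it is a normal Gorenstein surface germ of embedding dimension $n\ge4$. It is log terminal, being \'etale over $S\setminus\{P\}$. Hence it is Du Val and has embedding dimension $\le3$, a contradiction.
\end{proof}

Thus $\Theta|_V$ is Cartier and $-K_V\sim(3n-10)\Theta|_V$. Put $R=\bigoplus_{t\ge0}H^0(W,t\Theta)$, and let $w\in R_2$ be an equation of $V$. By Kawamata--Viehweg vanishing,
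\[
R/wR\simeq\bigoplus_{t\ge0}H^0(V,t\Theta).
\]
If $n=5$, then $(V,\Theta)\simeq(\PP^4,\OOO(1))$ by Lemma~\ref{lem:min}. So $W\simeq\PP(1^5,2)$ is rational.

Let $n=4$. Then $(V,\Theta)$ is a del Pezzo threefold, say of degree $\delta$. We obtain a presentation of $R$ by adding the generator $w$ to the presentation in Theorem~\ref{thm:dP} and lifting the relations. A point of $\Spec R\setminus\{0\}$ fixed by $-1\in\CC^*$ lies over a point where $\Theta$ is not Cartier, that is, over a half-point. The index-one cover of a half-point is smooth. Therefore
\begin{equation}
\label{eq:smooth}
\text{$\Spec R\setminus\{0\}$ is smooth at all points fixed by $-1$.}
\end{equation}

If $\delta\ge4$, the relations have the form $q_j(x)+c_jw$ with $q_j$ quadratic and $c_j\in\CC$. If all $c_j$ vanish, then \eqref{eq:smooth} fails along the $w$-axis. Otherwise $R$ is generated in degree $1$, and $\Theta$ is Cartier. Both are impossible.

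If $\delta=3$, then $W=\{f_3(x)+w\,l(x)=0\}\subset\PP(1^5,2)$. Here $l\ne0$ by \eqref{eq:smooth}, so $W$ is rational.

If $\delta=2$, then $W$ is a quartic in $\PP(1^4,2,2)$, with coordinates $y,w$ of weight $2$. After a linear change of $y$ and $w$, the monomial $w^2$ does not occur in its equation. By \eqref{eq:smooth} the monomial $yw$ does. So the equation has degree $1$ in $w$, and $W$ is rational.

Finally, let $\delta=1$. Then
\[
W=\{z^2=c(y,w)+h(x,y,w)\}\subset\PP(1^3,2,2,3),
\]
where $c$ is a non-zero binary cubic form and $h(0,y,w)=0$. The system $\LLL_W\subset|3\Theta|$ is birational, so it does not factor through the involution $z\mapsto-z$. Hence the equation of some member involves $z$. On the irreducible curve $\{x=0\}\cap W$, every form of degree $3$ restricts to a multiple of $z$. So this curve is not contained in $\Bs\LLL_W$ and is contracted by $\LLL_W$. This contradicts Remark~\ref{rem:emb} and completes the proof of Theorem~\ref{thm:main}. \qed

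\section{Applications}

Theorem~\ref{thm:main} shows that the threefold sections control all intermediate sections, including special ones.

\begin{corollary}
Let $X\subset\PP^N$ be a smooth variety of dimension $n\ge3$. The following conditions are equivalent:
\begin{enumerate}
\item a very general threefold section of $X$ is rational;
\item every transversal linear section of $X$ of dimension $\ge3$, including $X$ itself, is rational.
\end{enumerate}
\end{corollary}

\begin{proof}
Assume the first condition, and let $3\le m\le n$. By Theorem~\ref{thm:main}, a very general $m$-dimensional linear section is rational. The transversal sections of dimension $m$ form a smooth projective family over an open subset of a Grassmannian. So all of them are rational by \cite{KT}. The converse is obvious.
\end{proof}

Rationality of $X$ alone does not imply these conditions: the smooth hyperplane sections of the third Veronese image of $\PP^4$ are cubic threefolds.

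\end{document}
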